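\documentclass[a4paper,onecolumn,10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\kk}{\mathbf k}
\newcommand{\rr}{\mathbf r}
\newcommand{\dl}{\boldsymbol\delta}
\newcommand{\cA}{\mathcal A}
\newcommand{\gC}{\mathfrak g_{\mathbb C}}

\begin{document}
\title{Universal control of topological phonons in dipolar arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ultracold dipolar particles pinned to a lattice carry phonon bands whose topology depends on the direction of the polarizing field. We determine what this single control can achieve on the honeycomb lattice, in the harmonic approximation and without truncating the interaction. Besides translation invariance there are exactly two constraints: inversion symmetry and Kohn's theorem. Every quadratic dynamics that respects them, including pair creation, can be approximated uniformly over the Brillouin zone. In an anisotropic trap, the six bands can therefore be made isolated and arbitrarily flat, with any Chern numbers that add up to zero. We also give an explicit protocol, a resonant precession at the magic angle, which produces a Chern band with a direct gap larger than the natural interaction energy. Unlike the gap opened by an off-resonant rotation, it stays finite at high driving frequency.
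\end{abstract}

\section{Introduction}

Bands with nonzero Chern number are the basis of robust chiral transport, and much effort has gone into creating them for neutral atoms \cite{Cooper} and for mechanical vibrations \cite{Shah}. Dipolar particles are attractive for this purpose because their interaction ties internal and spatial angular momentum together. This has led to proposals for topological bands of internal excitations \cite{Yao,Peter,Schuster}.

Di Liberto, Kruckenhauser, Zoller and Baranov \cite{DKZB} showed that the vibrations of the particles offer a similar opportunity. For a honeycomb array with nearest-neighbor interactions, they obtained a series of topological effects by steering the polarization axis. In particular, a fast rotation at a small tilt $\Theta$ gives three groups of bands with Chern numbers $(1,-2,1)$. The gaps are of order $\Theta^4E^2/\hbar\Omega$, where $E$ is the interaction energy scale and $\Omega$ the rotation frequency, and the two lowest bands remain in contact. Their examples raise two questions. Which phonon band structures can the orientation produce at all? And must the Chern gaps be small?

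In this work we answer both questions, with interactions at all distances. We characterize the closure of the set of evolutions generated by the orientation, and deduce that all Chern numbers are accessible. We also construct a single-frequency drive whose Chern gap is of order $E$.

The closest earlier results on universality concern cubic lattices with one bosonic mode per site. There, all point-symmetric quadratic Hamiltonians can be simulated if every uniform on-site Hamiltonian and independently switchable short-range couplings are available \cite{Schuch,Kraus}. Individually tunable springs give full control of a finite chain apart from its total displacement \cite{Buchmann}. Here the trap is static, there are six modes per cell, and all couplings are fixed by two angles. We use the standard reduction of controllability to a Lie algebra \cite{JS,Genoni}, recently developed for global and periodic drives \cite{Hu,Onorati}, and we treat momentum as the parameter of an ensemble \cite{Li,Agrachev}. Our contribution is to determine this algebra for the dipolar array. The explicit drive combines the known ideas of resonantly assisted hopping \cite{Bermudez,Fang,Salerno} and magic-angle rotation \cite{Giovanazzi}. Large Chern numbers have previously been obtained by quenching the hoppings of two-band models \cite{Xiong}.

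We set up the model in Sec.~\ref{sec:model} and present the results in Sec.~\ref{sec:control}. Energy scales are estimated in Sec.~\ref{sec:exp} and limitations are discussed in Sec.~\ref{sec:disc}. The Appendices complete the proofs, all of which are analytical.

\section{Phonon modes}\label{sec:model}

\subsection{Model}

We place one particle of mass $m$ on each site of a honeycomb lattice with sublattices $A$ and $B$. The bond length $a$ is our unit, and the bond vectors are $\dl_{1,2}=(1/2,\pm\sqrt3/2)$ and $\dl_3=(-1,0)$. Every site has the same static harmonic trap, with frequencies $W=\mathrm{diag}(\omega_x,\omega_y,\omega_z)$. As in Ref.~\cite{DKZB}, the out-of-plane frequency differs from the in-plane ones. To exclude accidental resonances we take
\begin{equation}\label{trap}
\omega_x,\ \omega_y<\omega_z<\tfrac32\min(\omega_x,\omega_y).
\end{equation}
The case $\omega_x=\omega_y\equiv\omega_\parallel$ is included.

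All dipoles point along $\hat{\mathbf d}(t)$. The pair potential is $-V_{\rm dd}\,Q_{ij}\partial_i\partial_j(1/r)$, with $Q=\hat{\mathbf d}\hat{\mathbf d}^T-\frac13$. Its five parameters are $Q_{zz}$ and the complex numbers
\[
\lambda=Q_{zx}+iQ_{zy},\qquad \kappa=\tfrac12(Q_{xx}-Q_{yy})+iQ_{xy}.
\]
We expand the potential to second order in the displacements and keep all pairs. The first-order term is a force on the $\kk=0$ modes. It does not affect the linear evolution studied below.

\subsection{Dynamical matrix}

For a separation $\rr=(x,y)$ let $\zeta=(x+iy)/r$. For $l=0,\pm2,\pm4$ we define the sublattice matrices
\begin{equation}\label{L}
L_l(\kk)=\begin{pmatrix}s_l&-F_l\\-\bar F_{-l}&s_l\end{pmatrix},\quad
F_l=\sum_{AB}\frac{\zeta^l}{r^5}e^{i\kk\cdot(\rr-\dl_3)},\quad
s_l=\sum_{AB}\frac{\zeta^l}{r^5}+\sum_{AA}\frac{\zeta^l}{r^5}(1-\cos\kk\cdot\rr).
\end{equation}
The sums run over separations between different ($AB$) and equal ($AA$) sublattices. The matrix $L_0$ is a graph Laplacian. It is positive definite except at $\kk=0$, where its kernel is the uniform vector.

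An in-plane displacement $v\in\mathbb C^4$ has circular components $p,q=(v_x\mp iv_y)/\sqrt2\in\mathbb C^2$. It is convenient to introduce
\begin{equation}\label{e}
\begin{aligned}
e_0&=5L_{-2}p+35L_{-4}q,&\qquad e_1&=3L_0p+5L_{-2}q,\\
e_3&=35L_4p+5L_2q,& e_2&=5L_2p+3L_0q.
\end{aligned}
\end{equation}
With $\partial=\partial_x+i\partial_y$ one has $\partial_z^2(1/r)=-\partial\bar\partial(1/r)$. In the plane, $\partial^2\bar\partial^2$, $\partial^3\bar\partial$ and $\partial^4$ map $1/r$ to $9/r^5$, $15\zeta^2/r^5$ and $105\zeta^4/r^5$. The interaction part $D$ of the dynamical matrix thus has the following blocks, in units of $V_{\rm dd}/a^5$:
\begin{align}
D_{zz}&=-\tfrac{27}2Q_{zz}L_0+\tfrac{15}2(\bar\kappa L_2+\kappa L_{-2}),\qquad
D_{z\parallel}v=\tfrac3{\sqrt2}(\bar\lambda e_2+\lambda e_1),\label{Dz}\\
D_\parallel v&=\tfrac34\big(3Q_{zz}e_1-\bar\kappa e_2-\kappa e_0,\ \ 3Q_{zz}e_2-\bar\kappa e_3-\kappa e_1\big).\label{Dp}
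\end{align}
The last line lists the two circular components of $D_\parallel v$.

\subsection{Time evolution and its constraints}\label{sec:adm}

Consider the sublattice basis $w_+=(1,1)/\sqrt2$, $w_-=i(1,-1)/\sqrt2$, with Cartesian polarizations. In this basis $D$ is real and symmetric, and inversion is represented by $\eta=\mathrm{diag}(1,-1)$. Transposition and complex conjugation of matrices will refer to this basis.

An inversion-symmetric quadratic Hamiltonian $\hbar\sum[a^\dagger Aa+\frac12(a^\dagger Ba^\dagger+\mathrm{h.c.})]$ evolves the vector $(a_\kk,a^\dagger_{-\kk})$ by a $12\times12$ matrix $U(\kk)$, with
\begin{equation}\label{X}
\dot U=XU,\qquad X=-i\begin{pmatrix}A&B\\-\bar B&-A^T\end{pmatrix},\qquad A=A^\dagger,\quad B=B^T.
\end{equation}
For the dipolar array, $A=W+\tilde D$ and $B=\tilde D$, where $\tilde D=W^{-1/2}DW^{-1/2}/2m$.

Let $\cA$ be the algebra of continuous $6\times6$ matrix functions on the Brillouin zone such that
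\begin{equation}\label{cA}
M(-\kk)=\eta M(\kk)\eta,\qquad M(0)\,(w_+\otimes u)=0\quad\text{for all }u\in\mathbb C^3.
\end{equation}
We call a Hamiltonian \emph{admissible} if $A-W$ and $B$ belong to $\cA$. The first condition in Eq.~\eqref{cA} is inversion symmetry. The second is Kohn's theorem \cite{Kohn,Dobson}: the center of mass oscillates at the bare trap frequencies. By Eq.~\eqref{L}, every orientation gives an admissible Hamiltonian.

\section{Controlling topological effects}\label{sec:control}

\subsection{Resonant precession at the magic angle: a large Chern gap}\label{sec:magic}

We begin with the explicit protocol. Take $\omega_x=\omega_y$, and let the axis precess about $\hat z$ with
\begin{equation}
\cos^2\Theta=\tfrac13,\qquad \Omega=\omega_z-\omega_\parallel,\qquad 2\omega_\parallel/\Omega\notin\mathbb Z.
\end{equation}
Then $Q_{zz}=0$, $\lambda=\frac{\sqrt2}3e^{i\Omega t}$ and $\kappa=\frac13e^{2i\Omega t}$. The energy unit is $E=\hbar V_{\rm dd}/(2ma^5\sqrt{\omega_z\omega_\parallel})$.

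We move to the frame in which the out-of-plane modes rotate at $\Omega$. This leaves the Floquet operator over $T=2\pi/\Omega$ unchanged. Without interactions its eigenvalues are $e^{\mp i\omega_\parallel T}$, which are distinct and sixfold degenerate. Degenerate perturbation theory then gives the quasienergies as $\hbar\omega_\parallel$ plus the eigenvalues of the time-averaged number-conserving interaction. The error is $O(E^2/\hbar\Omega)$, uniformly in $\kk$, at fixed frequency ratios.

The block $D_{z\parallel}$ acquires a factor $e^{i\Omega t}$ in this frame, so only the term with $\bar\lambda$ in Eq.~\eqref{Dz} and its adjoint survive the average. In the components $(u_z,p,q)$ we find
\begin{equation}\label{Heff}
H_{\rm eff}=E\begin{pmatrix}0&5L_2&3L_0\\5L_2^\dagger&0&0\\3L_0&0&0\end{pmatrix}.
\end{equation}
Its eigenvalues are $0$ (twice), $\pm E\sqrt{g_+}$ and $\pm E\sqrt{g_-}$. Here $g_\pm=\mu\pm|\mathbf h|$ are the eigenvalues of $9L_0^2+25L_2L_2^\dagger=\mu+\mathbf h\cdot\boldsymbol\sigma$, with
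\begin{align}
\mu&=9(s_0^2+|F_0|^2)+25|s_2|^2+\tfrac{25}2(|F_2|^2+|F_{-2}|^2),\nonumber\\
h_x-ih_y&=-18s_0F_0-25(s_2F_{-2}+\bar s_2F_2),\qquad h_z=\tfrac{25}2(|F_2|^2-|F_{-2}|^2).\label{h}
\end{align}

\medskip\noindent\textbf{Result 1.} \emph{With the full dipolar interaction, the top band of $H_{\rm eff}$ has Chern number $\pm1$, and its direct gap to the other bands exceeds $E$ at every $\kk$. With nearest-neighbor interactions, the top band fills the interval $[\sqrt{244},18]\,E$ and its global gap is exactly $(\sqrt{244}-\sqrt{136})E\approx3.96E$.}

\medskip
To see the topology, keep only nearest neighbors. Then $s_2=0$, and $F_0$ vanishes only at the two zone corners, with opposite windings. At these points $h_z=\pm225/2$ with opposite signs. The map $\mathbf h/|\mathbf h|$ therefore has degree $\pm1$, as in Haldane's model \cite{Haldane}. The $u_z$ component of the top eigenvector of Eq.~\eqref{Heff} is the upper eigenvector of $\mathbf h\cdot\boldsymbol\sigma$, so the two have the same Chern number. Appendix~\ref{app:gap} proves the gap values and shows that $\mathbf h$ never vanishes as the longer bonds are switched on. The Chern number and the gap carry over to the exact Floquet band for small $E/\hbar\Omega$, up to the error stated above.

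For comparison, the off-resonant drive of Ref.~\cite{DKZB} opens a gap $729\Theta^4E^2/32\hbar\Omega$ at the upper band touching point. This is $0.14E$ for the parameters plotted there ($\Theta=0.127\pi$, $\hbar\Omega=4E$), and it vanishes as $\Omega$ grows. With the same nearest-neighbor couplings, the resonant gap is about 27 times larger and is independent of $\Omega$ at leading order.

\subsection{General motion of the polarization axis: the reachable dynamics}

We now allow any \emph{protocol}, meaning a finite sequence of orientations, each held for a positive time.

\medskip\noindent\textbf{Result 2.} \emph{Assume Eq.~\eqref{trap} and the full dipolar interaction. For every admissible Hamiltonian with generator $X$, every real $t$ and every $\varepsilon>0$, there is a protocol whose evolution satisfies}
\begin{equation}
\sup_\kk\|U(\kk)-e^{tX(\kk)}\|<\varepsilon.
\end{equation}
\emph{Conversely, every protocol gives a product of such exponentials. The closure of the reachable evolutions is thus the closed group generated by the admissible Hamiltonians.}

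\medskip
The converse was noted in Sec.~\ref{sec:adm}. The direct statement uses no rotating-wave approximation. The target may contain hopping and pair creation of any range and between any polarizations. Since the error is uniform in $\kk$, the same protocol works on periodic arrays of every size.

The proof rests on two properties of the lattice sums, established in Appendix~\ref{app:two}. First, the blocks $D_{zz}$ distinguish all momenta up to $\kk\to-\kk$. Second, no in-plane mode other than the center of mass is invisible to the interaction for all orientations. In Appendix~\ref{app:lie}, the first property yields full control of the out-of-plane modes, and the second transfers this control to the remaining ones.

\subsection{Periodic protocols: flat bands with prescribed Chern numbers}

Repeating a protocol turns $U$ into a Floquet operator.

\medskip\noindent\textbf{Result 3.} \emph{Assume Eq.~\eqref{trap}. If $\omega_x\ne\omega_y$, any six integers with zero sum are the Chern numbers of six isolated, dynamically stable Floquet bands of some protocol. The ratio of bandwidths to gaps can be arbitrarily small. If $\omega_x=\omega_y$, two bands touch at $\kk=0$ for every protocol. The same statement then holds for any five integers with zero sum, one of which is carried by the touching pair.}

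\medskip
The contact is forced by Kohn's theorem, since the uniform modes evolve with $e^{-iWT}$ during any protocol of duration $T$. The persistence of the lower touching point, found for small tilts in Ref.~\cite{DKZB}, is therefore exact for every drive of the axis.

For the construction, start from the six constant projectors $\Pi_j$ on $w_\pm\otimes\hat x$, $w_\pm\otimes\hat y$ and $w_\pm\otimes\hat z$. Inside a small disk away from $\kk=0$, two of them can be replaced by a unit skyrmion in their two-dimensional span. This changes their Chern numbers by $\pm(1,-1)$. Inversion symmetry is preserved in two cases:
\begin{enumerate}
\item[(i)] The disk is centered at one of the three $M$ points, the two states have opposite $\eta$, and the skyrmion is rotationally symmetric.
\item[(ii)] The disk is accompanied by its image under inversion. The two states are then arbitrary, and the change is $\pm(2,-2)$.
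\end{enumerate}
The nine pairs of opposite $\eta$ split into three sets of three disjoint pairs, one set for each $M$ point. Move (i) can hence be applied to each pair independently. These pairs connect all six states, so the moves produce any pattern with an even number of odd Chern numbers. Move (ii) supplies the remaining even integers.

Now set $B=0$ and $A=\sum_j\epsilon_j\Pi_j(\kk)$. The three bands that contain the uniform modes receive $\epsilon_j=\omega_x,\omega_y,\omega_z$, and the others receive three further distinct positive values. This Hamiltonian is admissible. We apply Result 2 with $0<\epsilon_jt<\pi$. For small $\varepsilon$, the eigenvalues of $U$ stay close to $e^{\mp i\epsilon_jt}$, and its spectral projectors stay close to the ideal ones and keep their Chern numbers. Finally, $U$ preserves the indefinite bosonic norm, which remains definite on each spectral subspace. Its eigenvalues therefore lie on the unit circle.

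\section{Experimental realizations}\label{sec:exp}

The precession of Sec.~\ref{sec:magic} requires only a static and a rotating component of the polarizing field. As an example we take the NaK parameters of Ref.~\cite{DKZB}: $m=63\,$u, $V_{\rm dd}=0.547\,h\,\mathrm{kHz}\,\mu\mathrm m^3$ and $a=0.266\,\mu$m. We choose $\omega_z=1.3\,\omega_\parallel$ and a mean oscillator length of $0.1a$. This gives $\omega_\parallel\approx2\pi\times200\,$kHz, $\Omega\approx2\pi\times60\,$kHz and $E\approx h\times145\,$Hz.

The total width of the spectrum, about $5\,$kHz, is well below the driving frequency. The first-order force oscillates at $2\Omega<\omega_\parallel$ and is off resonance. The gap is about $570\,$Hz in the nearest-neighbor model, and Result 1 bounds the direct gap of the full model below by $145\,$Hz. The spectroscopic and wavepacket probes of Ref.~\cite{DKZB} are natural ways to detect it.

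\section{Discussion and perspective}\label{sec:disc}

We have shown that the polarization axis is a universal control for the quadratic dynamics of a dipolar honeycomb array, limited only by lattice translations, inversion and Kohn's theorem. One simple drive already gives a Chern gap on the scale of the interaction.

Results 2 and 3 are existence statements. Their proof uses nested commutators and rapid switching, and gives no bound on the duration of a protocol. They fix the evolution over a whole period but not the micromotion, so anomalous Floquet winding numbers are not prescribed. In Result 1, only the direct gap has been bounded for the full interaction.

All our statements refer to harmonic traps and to dipoles that follow the field adiabatically. Anharmonic terms invalidate Kohn's theorem and make the phonons interact. Short protocols for flat bands, and the fate of interacting phonons in such bands, are natural subjects for further work.

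\appendix

\section{Lattice sums}\label{app:sums}

Every separation can be written as $\rr=\sum_\nu n_\nu\dl_\nu$, with $\sum n_\nu=1$ ($AB$) or $\sum n_\nu=0$ ($AA$). The shortest path to $\rr$ has $d=\sum|n_\nu|$ bonds, and there are $3d$ sites for each $d$. The first shells are
\begin{center}
\begin{tabular}{c|ccccc}
$d$&1&2&3&4&5\\\hline
$r^2$ (multiplicity)&1\,(3)&3\,(6)&4\,(3), 7\,(6)&9\,(6), 12\,(6)&13\,(6), 16\,(3), 19\,(6)
\end{tabular}
\end{center}
For $d\ge2$, one $n_\nu$ has the sign opposite to the other two, where zero counts as either sign. Projecting on that $\dl_\nu$ gives $r\ge3d/4$ for even $d$ and $r\ge(3d-1)/4$ for odd $d$. Hence $r\ge5d/7$ for $d\ge6$, and such a shell contributes at most $16.14\,d^{-4}$ to $\sum r^{-5}$.

We add the listed shells explicitly. For the others we use $\sum_{d=d_0,d_0+2,\dots}f(d)\le\frac12\int_{d_0-1}^\infty f$, valid for convex $f$. The result is
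\begin{equation}\label{sums}
0.15<\!\sum_{d\ge3\ \rm odd}\!\frac1{r^5}<0.17,\quad
\sum_{d\ge4\ \rm even}\!\frac1{r^5}<0.0583,\quad
\sum_{d\ge3\ \rm odd}\!\frac d{r^5}<0.62,\quad
\sum_{d\ \rm even}\!\frac{d^2}{4r^5}<0.94.
\end{equation}

Let $\theta_\nu=\kk\cdot(\dl_\nu-\dl_3)$. The nearest-neighbor parts of $F_0$ and $F_{\pm2}$ are $c_0=\sum_\nu e^{i\theta_\nu}$ and $c_\pm=\sum_\nu\zeta_\nu^{\pm2}e^{i\theta_\nu}$. Since $\zeta_\nu^6=1$, that of $F_{\pm4}$ is $c_\mp$. We write
\[
y=|c_0|,\qquad \rho=9-y^2=|c_+|^2+|c_-|^2=\sum_{d=2}(1-\cos\kk\cdot\rr),
\]
so that $\rho=0$ only at $\kk=0$.

Direct expansion gives $c_0\bar c_++c_+\bar c_-+c_-\bar c_0=0$. Let $(x_1,x_2,x_3)$ be the three moduli in any order. The triangle inequality and $\sum x_i^2=9$ imply
\begin{equation}\label{tri}
x_1x_2\le x_3(x_1+x_2),\qquad x_1+x_2\le3+x_3,\qquad (x_1-x_2)^2\ge3(1-x_3)(3+x_3).
\end{equation}

Let $\sigma$ be the largest $|s_l|$ with $l\ne0$, and let $\tau$ be the largest deviation of these $F_l$ from their nearest-neighbor parts. For $l\neq0$, $\zeta^l$ sums to zero on each orbit of the threefold rotation. The shell $d=2$ therefore contributes at most $4/3^{5/2}<0.2567$ to $\sigma$. Equation~\eqref{sums} gives
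\begin{equation}\label{bounds}
\sigma\le0.315,\qquad \tau\le0.17,\qquad |F_0-c_0|\le0.17,\qquad 3.15+0.064\rho\le s_0\le3.87.
\end{equation}

We also need bounds that vanish at $\kk=0$. If a lattice vector $\mathbf R$ is a sum of $j$ vectors of the shell $d=2$, the triangle inequality gives $\sum|1-e^{i\kk\cdot\mathbf R}|^2\le j^2\rho$, where the sum runs over its three rotations. Taking $j=d/2$ bounds $\sigma$. An $AB$ orbit with phase factors $z_1,z_2,z_3$ contributes to $\tau$ at most
\[
r^{-5}\Big(9-\Big|\sum z_i\Big|^2\Big)^{1/2}=r^{-5}\Big(\sum_{i<j}|z_i-z_j|^2\Big)^{1/2}\le r^{-5}d\sqrt\rho,
\]
because its sites differ by lattice vectors with $j\le d$. Thus
\begin{equation}\label{small}
\sigma\le0.94\,\rho/6,\qquad \tau\le0.62\sqrt\rho/3.
\end{equation}

\section{Gap of the resonantly driven band}\label{app:gap}

Set $S=|c_+|+|c_-|$ and $\Delta=\big||c_+|-|c_-|\big|$. Then $S^2+\Delta^2=2\rho$ and $S^2\ge\rho$.

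\emph{Full interaction.} For $y\ge0.95$, Eqs.~\eqref{h}, \eqref{tri} and \eqref{bounds} give
\begin{equation}\label{hperp}
|h_x-ih_y|\ge18(3.15+0.064\rho)(y-0.17)-7.875\,(3.34+y).
\end{equation}
The right-hand side increases on $[0.95,3]$ and exceeds $17$ at $y=0.95$.

For $y\le0.95$ we have $\rho>8.09$, $\Delta>0.76$ and $|h_z|\ge12.5(\Delta-0.34)(S-0.34)$. If $\Delta\le1$ then $S>3.89$, and otherwise $S>2.84$. In both cases $|h_z|>17$.

On the other hand,
\[
\mu\le9(3.87)^2+25(0.315)^2+12.5(3+0.17\sqrt3)^2<275.
\]
Hence $\sqrt{g_+}-\sqrt{g_-}\ge|\mathbf h|/\sqrt\mu>17/\sqrt{275}>1$.

Now multiply all bonds with $d\ge2$ by a factor in $[0,1]$. All the bounds used above persist, except that we only have $s_0\ge3$. Equation~\eqref{hperp} remains positive with this value, so $\mathbf h\ne0$ along the whole interpolation.

\emph{Nearest neighbors.} Here $\mu=193.5-3.5y^2$ and $|\mathbf h|^2=2916y^2+156.25\,S^2\Delta^2$. For $y\ge1$, the bound $|\mathbf h|\ge54y$ gives $g_+\ge244$ and $g_-\le136$. For $y\le1$, Eq.~\eqref{tri} gives $S^2\Delta^2\ge72(1-y)$. Therefore
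\[
|\mathbf h|^2\ge2916+5418(1-y)\ge[54+3.5(1-y^2)]^2,
\]
which leads to the same two bounds. Both are attained at the $M$ points, where $y=1$ and $\Delta=0$.

Finally, $S\Delta\le\rho$ implies $(324-\mu)^2-|\mathbf h|^2\ge(9-y^2)(144y^2+486)\ge0$. Thus $g_+\le324$, with equality at $\kk=0$.

\section{Two properties of the dynamical matrix}\label{app:two}

\subsection{The out-of-plane block separates momenta}\label{app:sep}

We denote the blocks of $\cA$ by $\cA_{zz}$, $\cA_{z\parallel}$, and so on. We show that \emph{the matrices $D_{zz}$ generate $\cA_{zz}$ as a closed algebra.}

The irreducible representations of the $C^*$-algebra $\cA_{zz}$ are of two kinds. Each pair $\pm\kk$ with $\kk\not\equiv-\kk$ gives a two-dimensional one. The diagonal entries at the four momenta $\kk\equiv-\kk$ give seven one-dimensional ones, the entry $(\kk=0,w_+)$ being zero. We use Kaplansky's Stone--Weierstrass theorem \cite{Kaplansky}. For a $C^*$-algebra whose irreducible representations are finite-dimensional, it states that a closed $*$-subalgebra is the whole algebra if these representations remain nonzero, irreducible and pairwise inequivalent on it.

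The real span of the $D_{zz}$ has the basis $L^{(\nu)}=(L_0+\bar\zeta_\nu^2L_2+\zeta_\nu^2L_{-2})/3$. The matrix $L^{(\nu)}$ weights each bond by $g_\nu=(1+2\,\mathrm{Re}\,\bar\zeta_\nu^2\zeta^2)/3$. We have $|g_\nu|\le1$, and $g_\nu=\delta_{\nu\nu'}$ on the bond $\dl_{\nu'}$. The off-diagonal sublattice entry of $L^{(\nu)}$ is $-\Phi_\nu(\theta)$, where
\[
\Phi_\nu(\theta)=e^{i\theta_\nu}+\sum_{d\ge3\ \rm odd}g_\nu\,r^{-5}e^{in\cdot\theta}.
\]
Regard $\Phi$ as a function of three independent angles. It is injective. Indeed,
\[
|e^{in\cdot\theta}-e^{in\cdot\theta'}|\le d\max_\nu|e^{i\theta_\nu}-e^{i\theta'_\nu}|,
\]
and $\sum d\,r^{-5}<1$ over the bonds with odd $d\ge3$. Moreover, $\Phi(-\theta)=\bar\Phi(\theta)$, and adding $\beta$ to all angles multiplies $\Phi$ by $e^{i\beta}$. Recall that physical momenta have $\theta_3=0$.

If the $L^{(\nu)}(\kk)$ are reducible, they commute, and all $e^{-i\beta}\Phi_\nu$ are real for some $\beta$. Injectivity gives $\theta-\beta=\beta-\theta$, hence $\kk\equiv-\kk$.

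If the matrices at $\kk$ and $\kk'$ are unitarily equivalent, their traceless parts have the same Gram matrix $\mathrm{Re}\,\Phi_\nu\bar\Phi_{\nu'}$. Then $\Phi(\theta')=e^{i\beta}\Phi(\pm\theta)$ for some $\beta$, hence $\kk'\equiv\pm\kk$.

The eight diagonal entries at $\kk\equiv-\kk$ are $\sum_\rr g_\nu r^{-5}(1-e^{in\cdot\theta})$, with $\theta\in\{0,\pi\}^3$. For two different $\theta$, the nearest-neighbor terms differ by $2$ for some $\nu$. All other terms differ in total by at most $2(0.17+0.385+0.059)<2$. The entries are thus pairwise distinct, and only $\theta=0$ gives zero. Kaplansky's theorem applies.

\subsection{Absence of dark in-plane modes}\label{app:dark}

We show that \emph{for $\kk\ne0$, the equations $e_0=e_1=e_2=e_3=0$ imply $p=q=0$.} We work in the sublattice basis $(A,B)$.

The antilinear involution $(p,q)\mapsto(\sigma_x\bar q,\sigma_x\bar p)$ preserves the solutions. If a nonzero solution exists, there is therefore one with $q_A=\bar p_B$ and $q_B=\bar p_A$. Inversion exchanges $A$ and $B$ and reverses $\kk$, so we may normalize it to
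\[
|p_B|=|q_A|=1,\qquad |p_A|=|q_B|=t\le1.
\]
The $A$ components of $e_3=0$ and $e_0=0$ give
\begin{align*}
|7c_-p_B+c_+q_B|&\le7(\sigma t+\tau)+(\sigma+\tau t),\\
|c_-p_B+7c_+q_B|&\le(\sigma t+\tau)+7(\sigma+\tau t).
\end{align*}
Eliminating each term in turn and using Eq.~\eqref{bounds}, we obtain
\begin{equation}\label{elim}
|c_-|\le\tfrac43(\sigma+\tau)<0.65,\qquad |c_+|\,t\le0.378+0.27\,t.
\end{equation}
By Eq.~\eqref{tri}, the numbers $y$ and $|c_+|$ have sum at most $3.65$ and differ by at least $1.95$. The smaller one is at most $0.85$, and so the larger one is at least $2.8$.

Suppose $|c_+|\ge2.8$. Then $t\le0.15$, and the $A$ component of $e_2=0$ requires
\[
5|F_2|\le3s_0+(5\sigma+3|F_0|)\,t<12.4.
\]
This contradicts $5|F_2|\ge5(2.8-0.17)=13.15$.

Suppose instead $y\ge2.8$. Then $\rho\le0.85^2+0.65^2<1.15$. Equation~\eqref{tri} gives $|c_-|\ge(2.8/3.65)|c_+|$, and hence $|c_-|\ge0.6\sqrt\rho$. Equations~\eqref{small} and \eqref{elim}, however, give $|c_-|\le0.51\sqrt\rho$. It follows that $\rho=0$, that is, $\kk=0$.

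\section{Lie algebra of the drive}\label{app:lie}

Here we prove Result 2. All closures are taken in the norm $\sup_\kk\|\cdot\|$.

\emph{Reduction to a Lie algebra.} The closure $\mathcal S$ of the reachable evolutions is a semigroup. By the Trotter formula, the generators $X$ with $e^{tX}\in\mathcal S$ for all $t\ge0$ form a closed convex cone. Write the physical generator as $X_0+X_Q$, where $X_0$ describes the trap and $X_Q$ is linear in $Q$. The convex hull of the matrices $\hat{\mathbf d}\hat{\mathbf d}^T-\frac13$ contains a neighborhood of zero among traceless symmetric matrices. The cone thus contains $X_0+X_Q$ for all small $Q$, including $Q=0$.

The flow of $X_0$ is independent of $\kk$ and quasiperiodic, so by recurrence the cone also contains $-X_0$ \cite{Genoni}. It therefore contains $\pm X_Q$ for every $Q$. By the commutator product formula, the largest linear subspace $\mathfrak g$ of the cone is a closed Lie algebra. We must show that $\mathfrak g$ contains every admissible generator.

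Let $\gC=\mathfrak g+i\mathfrak g$, and define, for symmetric $C$,
\[
N(M)=\begin{pmatrix}M&0\\0&-M^T\end{pmatrix},\qquad
P(C)=\begin{pmatrix}0&C\\0&0\end{pmatrix},\qquad
P'(C)=\begin{pmatrix}0&0\\C&0\end{pmatrix}.
\]
Blocks are completed with zeros when they appear as arguments. The commutators are
\begin{equation}\label{comm}
[N(M),N(M')]=N([M,M']),\quad [N(M),P(C)]=P(MC+CM^T),\quad [P(C),P'(C')]=N(CC').
\end{equation}
The conjugation that fixes generators of the form \eqref{X} maps $N(M)$ to $-N(M^\dagger)$ and $P(C)$ to $P'(\bar C)$, and it preserves $\gC$. It suffices to prove that $N(M)$ and $P(C)$ lie in $\gC$ for all $M,C\in\cA$ with $C$ symmetric.

\emph{Frequency selection.} The map $[N(W),\cdot\,]$ is diagonalizable, with eigenvalues $\omega_i-\omega_j$ and $\pm(\omega_i+\omega_j)$. Its spectral projectors are polynomials in it, so they preserve $\gC$. By Eq.~\eqref{trap}, the differences are distinct from the sums, and $2\omega_z$ occurs only once. Applying the projectors to $X_Q$, first for $\lambda=0$ and then for $Q_{zz}=\kappa=0$, we find
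\begin{equation}\label{seed}
N(\tilde D_{zz}\oplus\tilde D_\parallel),\quad P(D_{zz}),\quad N(\tilde D_{z\parallel})\ \in\ \gC\qquad\text{for all }Q.
\end{equation}

\emph{Out-of-plane modes.} Let $\mathcal J$ be the closed space of real symmetric $C\in\cA_{zz}$ with $P(C)\in\gC$. By Eq.~\eqref{comm}, $CC'C\in\mathcal J$ whenever $C,C'\in\mathcal J$. Let $\mathcal J'$ consist of the $C\in\mathcal J$ whose anticommutator with every element of $\mathcal J$ lies in $\mathcal J$. Equations~\eqref{comm} and \eqref{seed} show that $\mathcal J'$ contains the three $L^{(\nu)}$. The identity
\[
\{C^2,C'\}=\{C,\{C,C'\}\}-2CC'C
\]
shows that $\mathcal J'$ is closed under squares. It thus contains all Jordan polynomials in the $L^{(\nu)}$, meaning linear combinations of these matrices and their nested anticommutators.

By Appendix~\ref{app:sep}, every real symmetric element of $\cA_{zz}$ is a limit of polynomials in the $L^{(\nu)}$. Taking real and symmetric parts, we can choose the polynomials real and invariant under reversal of words. Cohn's theorem \cite{Cohn} states that every such polynomial in at most three variables is a Jordan polynomial. Hence $\mathcal J$ contains all real symmetric elements, and $P(C)\in\gC$ for all complex symmetric $C\in\cA_{zz}$.

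Products of two symmetric elements span $\cA_{zz}$. Indeed, a real symmetric element is a difference of two squares, and an antisymmetric element is the commutator of $w_-w_-^\dagger$ with a symmetric one. The last relation in Eq.~\eqref{comm} then gives $N(\cA_{zz})\subset\gC$.

\emph{Coupling to the in-plane modes.} Let $\mathcal M$ be the closed space of $M\in\cA_{z\parallel}$ with $N(M)\in\gC$. It is invariant under left multiplication by $\cA_{zz}$. Commutators with $N(W)$ and with the first element of Eq.~\eqref{seed} show that it is also invariant under right multiplication by the in-plane block of $W$ and by $\tilde D_\parallel$. It is hence invariant under right multiplication by $D_\parallel$.

By Eq.~\eqref{Dz}, $\mathcal M$ therefore contains the two maps $v\mapsto e_1$ and $v\mapsto e_2$. It also contains their products with $D_\parallel$ for $Q_{zz}=0$ and $\kappa=1,i$. Call these six elements $M_j$, and set $R=\sum_jM_j^\dagger M_j$.

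If $R(\kk)v=0$, then $e_1=e_2=0$, and Eq.~\eqref{Dp} gives $L_0e_0=L_0e_3=0$. For $\kk\ne0$, Appendix~\ref{app:dark} implies $v=0$. For $\kk=0$ we have $L_{\pm2}=0$, so $L_0p=L_0q=0$ and $v$ is uniform.

For any $M\in\cA_{z\parallel}$ and $\varepsilon>0$,
\[
M(R+\varepsilon)^{-1}R=\sum_j\big[M(R+\varepsilon)^{-1}M_j^\dagger\big]M_j\in\mathcal M,
\]
because the brackets belong to $\cA_{zz}$. This element differs from $M$ by $\varepsilon M(R+\varepsilon)^{-1}$. The norm of the difference is continuous in $\kk$. As $\varepsilon\downarrow0$ it decreases to zero at every $\kk$, since $M$ vanishes on the kernel of $R$. By Dini's theorem the convergence is uniform, and $\mathcal M=\cA_{z\parallel}$.

\emph{Remaining blocks.} Conjugation gives $N(\cA_{\parallel z})\subset\gC$. Each $2\times2$ block of $\cA$ is a copy of $\cA_{zz}$, which is spanned by products, as shown above. Commutators of $N(\cA_{\parallel z})$ with $N(\cA_{z\parallel})$ thus supply the in-plane block of $N(\cA)$. Commuting $N(\cA_{\parallel z})$ with the out-of-plane elements $P(C)$, once and then twice, supplies the mixed and in-plane blocks of $P$. This completes the proof.

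\end{document}
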